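\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\CC{{\cal C}}\def\FF{{\cal F}}\def\KK{{\cal K}}
\def\LL{{\cal L}}\def\PP{{\cal P}}\def\WW{{\cal W}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Limits of decorated graphs by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Lov\'asz and Szegedy proved that a convergent sequence of graphs with
edge labels in a compact metrizable space $\KK$ has a limit object: a
symmetric function on the unit square with values in the probability
measures on $\KK$. We give a short proof of their theorem in its
general form. Order the nodes in all possible ways, and collect the
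weak limits of the resulting adjacency matrices. These form a compact
set, and we show that a generic point of this set is a limit object.
The proof uses no regularity lemma, energy increment, martingale,
ultraproduct or exchangeability theorem, and it treats all compact
metrizable spaces in the same way as the two-point space.
\end{abstract}

\section{Introduction}

The theory of dense graph limits begins with an existence theorem: if
all subgraph densities converge along a sequence of graphs, then their
limits are the densities of a single function of two variables
\cite{LSz1}. Lov\'asz and Szegedy \cite{LSz} extended this to graphs
whose edges carry labels from a compact space. Further extensions were
given in \cite{KLSz,ADW}.

There are several known routes to such theorems. The proof in
\cite{LSz} applies the weak regularity lemma of Frieze and Kannan
\cite{FK} to more and more moments at once, aligns the resulting
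nested partitions, and passes to the limit by martingale convergence.
Regts and Schrijver \cite{RS} shortened the regularity approach in a
Hilbert space setting. They prove that an orbit space is complete, use
weak regularity to show that it is totally bounded, and handle
countably many coordinates in a further step. Other proofs use
ultraproducts \cite{ESz} or the Aldous--Hoover representation of
exchangeable arrays \cite{Aus,DJ}.

Closest to this paper is the work of Dole\v{z}al and Hladk\'y
\cite{DH} on $[0,1]$-valued graphons. We take two ideas from it: to
look for the limit object among the weak limits of rearrangements, and
to rearrange a set that witnesses a large discrepancy into an
interval. They select a weak limit of minimum entropy. This requires a
strict improvement estimate, and also the construction of a
subsequence for which the minimum is attained. Dole\v{z}al,
Greb\'{\i}k, Hladk\'y, Rocha and Rozho\v{n} \cite{DGHRR} select
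instead a maximal element in a certain order. They too need a special
subsequence, which they obtain by transfinite induction or from a
hyperspace of compact sets.

Our observation is that no extremal choice is needed, because {\it a
generic weak limit already works}. We rearrange the witnessing sets
only inside short intervals. This produces a second weak limit that is
close to the given one in the weak topology but far from it in norm,
and by Baire's theorem this cannot happen at a generic point. Using
Baire's theorem to find points where weak and norm topologies agree is
a classical device in Banach space theory; see Namioka \cite{Nam}. As
far as we know, its combination with local rearrangement to construct
graph limits is new.

The argument is therefore a single rearrangement step, with no
quantity to be increased and no tower of regularity partitions. One
choice of a point takes care of all moments. The method gives no
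quantitative bounds, but the theorem asks for none. Apart from three
textbook facts about measures, stated in Section \ref{SEC:WEAK},
everything is proved below.

\section{Overview of results}

\subsection{Decorated graphs and densities}

We use the setting of \cite{LSz}. Let $\KK$ be a compact
second-countable Hausdorff space, that is, a compact metrizable space.
Write $\CC$ for the space of continuous real functions on $\KK$ with
the supremum norm, and $\PP(\KK)$ for the space of Borel probability
measures on $\KK$ with the weak topology. A subset of $\CC$ is a {\it
generating system} if its linear span is dense. Countable generating
systems exist since $\CC$ is separable. Throughout the paper, $\FF$ is
an arbitrary fixed one.

For a set $S$, an {\it $S$-decorated graph} on $k$ nodes is a
symmetric $k\times k$ matrix with entries in $S$. A {\it $k$-sample}
of a $\KK$-decorated graph $G$ is the random point
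$(G_{v_i,v_j})_{i<j}$ of $\KK^{\binom k2}$, where $(v_1,\dots,v_k)$ is
a uniformly chosen $k$-tuple of distinct nodes. A sequence $(G_n)$
with $|V(G_n)|\to\infty$ is {\it convergent} if its $k$-samples
converge in distribution for each $k$.

\begin{definition}
A {\it $\KK$-graphon} is a Borel map $W:~[0,1]^2\to\PP(\KK)$ with
$W(x,y)=W(y,x)$. We write $\WW(\KK)$ for the set of $\KK$-graphons,
identifying those that agree almost everywhere. The {\it moments} of
$W$ are the functions
\[
W_f(x,y)=\int_\KK f\,dW(x,y)\qquad(f\in\CC).
\]
The {\it density} in $W$ of a $\CC$-decorated graph $F$ on $k$ nodes is
\[
t(F,W)=\int_{[0,1]^k}\ \prod_{i<j}W_{F_{i,j}}(x_i,x_j)\,dx_1\dots dx_k.
\]
\end{definition}

Note that $|W_f|\le\|f\|_\infty$. For a $\KK$-decorated graph $G$ on
$n$ nodes, let $W_G$ be the $\KK$-graphon whose value on the $(a,b)$
cell of the $n\times n$ grid is the point mass at $G_{a,b}$. Put
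$t(F,G)=t(F,W_G)$. This is the expectation of
$\prod_{i<j}F_{i,j}(G_{v_i,v_j})$ for independent uniform nodes
$v_1,\dots,v_k$.

\subsection{Limit objects}

The following are Theorems 2.5 and 2.6 of \cite{LSz}. The second is
the main theorem of that paper, and it implies the first.

\begin{theorem}\label{THM:GRAPHS}
For every convergent sequence $(G_n)$ of $\KK$-decorated graphs there
is a $\KK$-graphon $U$ with $t(F,G_n)\to t(F,U)$ for all
$\CC$-decorated graphs $F$.
\end{theorem}

\begin{theorem}\label{THM:MAIN}
Suppose that $W_1,W_2,\dots$ are $\KK$-graphons and that $t(F,W_n)$
converges for each $\FF$-decorated graph $F$. Then there is a
$\KK$-graphon $U$ with $t(F,W_n)\to t(F,U)$ for all $\CC$-decorated
graphs $F$.
\end{theorem}

\subsection{Rearrangements and weak limits}

All sets and maps are assumed to be Borel, and $\lambda$ denotes
Lebesgue measure. A {\it rearrangement} of $W$ is a $\KK$-graphon
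\[
W^\varphi(x,y)=W(\varphi(x),\varphi(y)),
\]
where $\varphi:~[0,1]\to[0,1]$ is measure preserving, but not
necessarily invertible. A rearrangement of $W^\varphi$ is again a
rearrangement of $W$, and $t(F,W^\varphi)=t(F,W)$ by change of
variables. A {\it rearranged subsequence} of $(W_n)$ is a sequence
$(W_{n_i}^{\varphi_i})$ with $n_1<n_2<\dots$.

The {\it rectangle norm}, or cut norm, of a bounded function
$w:~[0,1]^2\to\R$ is
\[
\|w\|_\square=\sup_{A,B\subseteq[0,1]}\Bigl|\int_{A\times B}w\Bigr|.
\]
We obtain Theorem \ref{THM:MAIN} by proving the following stronger
compactness statement. The statement itself is known; see \cite{ADW}.

\begin{theorem}\label{THM:COMPACT}
For every sequence $(W_n)$ of $\KK$-graphons there are a rearranged
subsequence $(V_n)$ and a $\KK$-graphon $U$ such that
$\|(V_n)_f-U_f\|_\square\to0$ for all $f\in\FF$.
\end{theorem}

To describe where $U$ comes from, we need a weaker topology. Cut
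$[0,1]$ into $2^m$ equal intervals. These are the {\it dyadic
intervals of level $m$}, and a product of two of them is a {\it dyadic
square of level $m$}.

\begin{definition}
The {\it coordinates} of a $\KK$-graphon $W$ are the numbers
$\int_QW_f$, where $Q$ is a dyadic square and $f\in\FF$. The {\it weak
topology} on $\WW(\KK)$ is the topology of coordinatewise convergence.
Given a sequence $(W_n)$, we denote by $\LL$ the set of all weak
limits of its rearranged subsequences.
\end{definition}

The proof shows that $U$ can be any point of $\LL$ that avoids the
boundaries of countably many closed sets of the form
$\{V\in\LL:~\|V_f-s\|_\square\le\eps\}$. Thus only a meager subset of
$\LL$ has to be excluded.

\subsection{An example}

Some points of $\LL$ do have to be excluded, even for simple graphs.

\begin{example}[Complete bipartite graphs]
Let $\KK=\{0,1\}$, $f(c)=c$ and $\FF=\{1,f\}$. Define $W_n$ by letting
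$(W_n)_f(x,y)$ be $1$ if the $n$-th binary digits of $x$ and $y$
differ, and $0$ otherwise. The weak limit $W$ of this sequence has
$W_f=1/2$. It is the wrong limit object: the triangle decorated by $f$
has density $1/8$ in $W$ and density $0$ in each $W_n$.

The $W_n$ are rearrangements of one another, so they all belong to
$\LL$. They satisfy $\|(W_n)_f-1/2\|_\square\ge1/8$. Hence $W$ lies on
the boundary of $\{V\in\LL:~\|V_f-1/2\|_\square\le1/9\}$, and our rule
rejects it.
\end{example}

\section{Tools and proofs}

\subsection{Weak compactness}\label{SEC:WEAK}

We use the following standard facts (see, e.g., \cite{Kal}).

\begin{itemize}
\item[(a)] Every sequence of probability measures on a compact metric
space has a weakly convergent subsequence.

\item[(b)] If such measures $\mu_n$ converge weakly to $\mu$, and $h$
is a bounded Borel function that is continuous at $\mu$-almost every
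point, then $\int h\,d\mu_n\to\int h\,d\mu$.

\item[(c)] (Disintegration.) A probability measure on
$[0,1]^2\times\KK$ whose marginal on $[0,1]^2$ is Lebesgue measure has
the form $W(x,y)(dc)\,dx\,dy$ for some Borel map
$W:~[0,1]^2\to\PP(\KK)$.
\end{itemize}

They give the usual compactness property of Young measures.

\begin{lemma}\label{LEM:WEAK}
The weak topology on $\WW(\KK)$ is compact and metrizable. For every
$S\subseteq[0,1]^2$ and $f\in\FF$, the function $W\mapsto\int_SW_f$ is
continuous in this topology.
\end{lemma}

\begin{proof}
There are countably many coordinates. They determine the moments $W_f$
$(f\in\FF)$, and hence $W$, almost everywhere. So the topology is
metrizable. Approximating $S$ in measure by finite unions of dyadic
squares, we see that $W\mapsto\int_SW_f$ is a uniform limit of finite
sums of coordinates, and so it is continuous.

Given a sequence $(W_n)$, use (a) to pass to a subsequence along which
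the measures $W_n(x,y)(dc)\,dx\,dy$ converge to a measure $\mu$. This
measure has Lebesgue marginal on $[0,1]^2$ and is invariant under
exchanging $x$ and $y$. Let $W$ be given by (c). Replacing $W(x,y)$ by
$\frac12(W(x,y)+W(y,x))$ does not change $\mu$, so we may take $W$ to
be a $\KK$-graphon. By (b) with $h(x,y,c)=1_Q(x,y)f(c)$, the
coordinates of $W_n$ converge to those of $W$.
\end{proof}

\subsection{Local sorting}

The next lemma is the rearrangement used in \cite{DH}, carried out
separately inside each dyadic interval. Intervals of length zero are
allowed.

\begin{lemma}\label{LEM:SORT}
Let $A,B\subseteq[0,1]$ and $m\ge0$. There is a measure preserving map
$\varphi$ such that, for every dyadic interval $I$ of level $m$ and up
to null sets, $\varphi^{-1}(I)=I$ and both $\varphi^{-1}(A)\cap I$ and
$\varphi^{-1}(B)\cap I$ are intervals.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_4$ be the intersections of $I$ with $A\setminus B$,
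$A\cap B$, $B\setminus A$ and the complement of $A\cup B$, in this
order. Cut $I$ into consecutive intervals $J_1,\dots,J_4$ with
$\lambda(J_r)=\lambda(S_r)$. If $a$ is the left endpoint of $J_r$, put
\[
\varphi(a+u)=\min\{x:~\lambda(S_r\cap[0,x])\ge u\}
\qquad(0<u<\lambda(S_r)).
\]
Then $\varphi(a+u)\le x$ if and only if $u\le\lambda(S_r\cap[0,x])$,
so $\varphi$ carries Lebesgue measure on $J_r$ to Lebesgue measure on
$S_r$. Do this for every $I$, and define $\varphi$ arbitrarily at the
finitely many endpoints. Up to null sets,
$\varphi^{-1}(A)\cap I=J_1\cup J_2$ and
$\varphi^{-1}(B)\cap I=J_2\cup J_3$.
\end{proof}

\subsection{Generic weak limits}

We need Baire's theorem in the following form.

\begin{lemma}\label{LEM:BAIRE}
Let $D_1,D_2,\dots$ be closed subsets of a nonempty compact metric
space $X$. Then some point of $X$ is an interior point of every $D_j$
that contains it.
\end{lemma}

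\begin{proof}
Let $O_0=X$. Choose nonempty open sets $O_j$ with
$\overline{O_j}\subseteq O_{j-1}$ so that $O_j$ is either contained in
$D_j$ or disjoint from it: take a small ball in $O_{j-1}\setminus D_j$
if this open set is nonempty, and a small ball in $O_{j-1}$ otherwise.
By compactness the sets $O_j$ have a common point, and this point has
the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:COMPACT}]
{\it Choice of the limit.} By Lemma \ref{LEM:WEAK},
\[
\LL=\bigcap_{N\ge1}\overline{\{W_n^\varphi:~n\ge N,\
\varphi\text{ measure preserving}\}}
\]
is a nonempty compact metrizable space. Let $s$ range over the
functions on $[0,1]^2$ that take a constant rational value on each
dyadic square of some level. These stepfunctions form a countable
dense subset of $L^1([0,1]^2)$. For such an $s$, for $f\in\FF$ and for
rational $\eps>0$, put
\[
D(f,s,\eps)=\{V\in\LL:~\|V_f-s\|_\square\le\eps\}.
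\]
This set is closed, since $\int_{A\times B}(V_f-s)$ is continuous in
$V$ for all $A$ and $B$. By Lemma \ref{LEM:BAIRE} there is a $U\in\LL$
that is interior, relative to $\LL$, to each of these countably many
sets that contains it. Let $(V_n)$ be any rearranged subsequence of
$(W_n)$ converging weakly to $U$.

\smallskip

{\it Convergence in norm.} Fix $f\in\FF$ and a rational $\eps>0$, and
choose $s$ with $\|U_f-s\|_\square\le\|U_f-s\|_1\le\eps$. We claim
that
\begin{equation}\label{EQ:GOAL}
\limsup_{n\to\infty}\|(V_n)_f-s\|_\square\le\eps.
\end{equation}
This suffices, since it gives
$\limsup_n\|(V_n)_f-U_f\|_\square\le2\eps$.

By the choice of $U$, the set $D(f,s,\eps)$ contains a neighborhood of
$U$ in $\LL$ defined by finitely many coordinates. Let $m$ be at least
the level of $s$ and of all the squares in these coordinates. From now
on $Q$ ranges over the dyadic squares of level $m$, and $g$ over
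$\FF$. Coarser squares are finite unions of such squares, so
\begin{equation}\label{EQ:KEY}
\text{if $V\in\LL$ and $\int_QV_g=\int_QU_g$ for all $Q$ and $g$, then }
\|V_f-s\|_\square\le\eps.
\end{equation}

Suppose that \eqref{EQ:GOAL} fails. After passing to a subsequence,
there are a number $\delta>\eps$ and sets $A_n,B_n$ with
$|\int_{A_n\times B_n}((V_n)_f-s)|\ge\delta$. Let $\varphi_n$ be given
by Lemma \ref{LEM:SORT} for $A_n$, $B_n$ and $m$. Put
$V_n'=V_n^{\varphi_n}$, $A_n'=\varphi_n^{-1}(A_n)$ and
$B_n'=\varphi_n^{-1}(B_n)$. Up to null sets, the map
$(x,y)\mapsto(\varphi_n(x),\varphi_n(y))$ preserves each $Q$, and
hence it preserves $s$. By change of variables,
\begin{equation}\label{EQ:SORTED}
\int_Q(V_n')_g=\int_Q(V_n)_g
\qquad\text{and}\qquad
\Bigl|\int_{A_n'\times B_n'}\bigl((V_n')_f-s\bigr)\Bigr|\ge\delta.
\end{equation}

Up to a null set, each of $A_n'$ and $B_n'$ is a union of $2^m$
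intervals. Pass to a subsequence along which their endpoints converge
and $V_n'$ converges weakly to some $V$. Then $V\in\LL$ by the
definition of $\LL$, and there are sets $A,B$ with
$\lambda(A_n'\triangle A)\to0$ and $\lambda(B_n'\triangle B)\to0$. The
integrands in \eqref{EQ:SORTED} are uniformly bounded, so replacing
$A_n'\times B_n'$ by $A\times B$ causes an error tending to $0$.
Letting $n\to\infty$ and using Lemma \ref{LEM:WEAK}, we get
\[
\int_QV_g=\int_QU_g\quad\text{for all $Q$ and $g$,}
\qquad\text{and}\qquad
\Bigl|\int_{A\times B}(V_f-s)\Bigr|\ge\delta>\eps.
\]
This contradicts \eqref{EQ:KEY}.
\end{proof}

\subsection{Convergence of densities}

It remains to pass from the rectangle norm to densities. This is the
standard counting argument of \cite{LSz1,LSz}, which we include for
completeness.

\begin{lemma}\label{LEM:COUNT}
If $\|(V_n)_f-U_f\|_\square\to0$ for all $f\in\FF$, then
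$t(F,V_n)\to t(F,U)$ for all $\FF$-decorated graphs $F$.
\end{lemma}

\begin{proof}
For bounded functions $w$ on $[0,1]^2$ and $p,q$ on $[0,1]$ we have
\begin{equation}\label{EQ:CUT}
\Bigl|\int w(x,y)p(x)q(y)\,dx\,dy\Bigr|
\le4\|p\|_\infty\|q\|_\infty\|w\|_\square.
\end{equation}
To see this, split $p$ and $q$ into positive and negative parts, and
write each part as the integral of the indicators of its superlevel
sets.

Now change the factors in the integral defining $t(F,V_n)$ into those
of $t(F,U)$, one at a time. Consider the difference caused by the pair
$ij$, and fix all variables other than $x_i$ and $x_j$. No other
factor depends on both of these variables. So the remaining integral
has the form in \eqref{EQ:CUT}, with $w=(V_n)_{F_{i,j}}-U_{F_{i,j}}$
and with $p$ and $q$ bounded in terms of $F$ alone. Hence each of the
finitely many differences tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
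Take $(V_n)$ and $U$ from Theorem \ref{THM:COMPACT}. If $F$ is
$\FF$-decorated, then $(t(F,V_n))$ is a subsequence of the convergent
sequence $(t(F,W_n))$. So $t(F,W_n)\to t(F,U)$ by Lemma
\ref{LEM:COUNT}.

Now let $F$ be $\CC$-decorated. The density $t(F,W)$ is linear in each
decoration $F_{i,j}$ $(i<j)$, and
$|t(F,W)|\le\prod_{i<j}\|F_{i,j}\|_\infty$. Approximating the
decorations by elements of the span of $\FF$, we see that $t(F,\cdot)$
is a uniform limit on $\WW(\KK)$ of linear combinations of densities
of $\FF$-decorated graphs. Hence $t(F,W_n)\to t(F,U)$ in this case
too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:GRAPHS}]
Let $F$ be a $\CC$-decorated graph on $k$ nodes. The function
$\prod_{i<j}F_{i,j}(c_{i,j})$ is continuous on $\KK^{\binom k2}$, so
its expectation on the $k$-sample of $G_n$ converges. This expectation
differs from $t(F,G_n)$ by $o(1)$, because $k$ independent uniform
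nodes are distinct with probability tending to $1$. Thus Theorem
\ref{THM:MAIN} applies to $W_n=W_{G_n}$.
\end{proof}

\end{document}
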